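\documentclass[11pt]{amsproc}

\usepackage{amsmath,amssymb,amsthm,setspace}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\oo}{\mathfrak o}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathfrak L}
\newcommand{\ff}{\mathfrak f}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\UT}{UT}

\title[Universal solvability beyond the covering condition]{Universal solvability of group equations\\ beyond the covering condition}
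\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\onehalfspacing

\begin{abstract}
Nitsche and Thom solve every system of group equations whose content has a covering with trivial second homology. We give a criterion that allows cyclic second homology. It covers the content $[a,b],[b,c],[c,a]$ from their open question, and it shows that the content of any closed aspherical $3$-manifold is universally solvable over a finite index subgroup of each finitely generated complex linear group.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group on $x_1,\dots,x_n$ and let $G$ be a group. A system of equations $w_1,\dots,w_k\in F_n\ast G$ is \emph{solvable over} $G$ if it has a solution in some overgroup of $G$. This happens precisely when $G$ embeds into
\[S=(F_n\ast G)/\langle\!\langle w_1,\dots,w_k\rangle\!\rangle.\]
Deleting the coefficients leaves words $\varepsilon(w_1),\dots,\varepsilon(w_k)\in F_n$, called the \emph{content} of the system \cite{KT}. We write $K$ for the presentation complex of $\langle x_1,\dots,x_n\mid\varepsilon(w_1),\dots,\varepsilon(w_k)\rangle$. A content is \emph{universally solvable} over $G$ if all systems with this content are solvable over $G$.

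Systems with $H_2(K)=0$ are called nonsingular. Gerstenhaber and Rothaus \cite{GR} solved them over finite groups, Howie \cite{How} over locally indicable groups, and Pestov \cite{Pes} over Connes-embeddable groups. A much weaker condition on the content is enough:

\begin{theorem}[Nitsche--Thom \cite{NT}]\label{thm:NT}
If some covering of $K$ has trivial second homology, then the content is universally solvable over every Connes-embeddable group.
\end{theorem}

Later progress has concerned the coefficients. Klyachko and Mikheenko \cite{KM} treat single equations by retaining the coefficients in a locally indicable quotient of $G$. A recent preprint \cite{OAI} proves Howie's conjecture that nonsingular systems are solvable over all groups. By \cite[Remark 2.2]{NT}, this removes the assumption on the group from Theorem~\ref{thm:NT}. Neither result weakens the condition on $K$ for universal solvability. Nitsche and Thom expected that it can be weakened, and proposed a test case.

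\begin{question}[{\cite[Question 3.1]{NT}}]\label{q:NT}
Is the content $[a,b],[b,c],[c,a]$ universally solvable over Connes-embeddable groups?
\end{question}

Here $K$ is the $2$-skeleton of the $3$-torus, and every covering has non-trivial second homology. However, the second homology of the universal covering is a cyclic module, and we will see that one such cycle can be tolerated.

Let $p$ be a prime. We call a regular covering $\bar K\to K$ \emph{$p$-thin} if its deck group $Q$ is left-orderable and the following hold with coefficients in the field $\F_p$:
\begin{enumerate}
\item[(T1)] $H_2(\bar K)$ is spanned by the translates $\gamma\lambda$, $\gamma\in Q$, of one cycle $\lambda$.
\item[(T2)] A finitely supported $2$-cochain that vanishes on all $\gamma\lambda$ is the coboundary of a finitely supported $1$-cochain.
\item[(T3)] No finitely supported $2$-cochain is non-zero on $\gamma\lambda$ for exactly one $\gamma\in Q$.
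\end{enumerate}
For instance, suppose that $K$ becomes aspherical after attaching one $3$-cell and that $\Gamma=\pi_1(K)$ is left-orderable. Then the universal covering is $p$-thin as soon as $H^2(\Gamma;\F_p\Gamma)=0$ and $H^3(\Gamma;\F_p\Gamma)\neq0$.

The part played by unitary groups in \cite{GR,NT} will be taken by $p$-adic congruence groups. Let $\oo$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\pi$ and valuation $v$ normalized by $v(p)=1$. Let $R$ be any torsion-free, $p$-adically complete, associative unital $\oo$-algebra, and let $0\neq q\in\oo$ satisfy $v(q)>1/(p-1)$. We put
\[C=1+qR,\qquad C_N=1+q\pi^NR.\]
The basic example is $C=1+pM_m(\Z_p)$ for odd $p$. Our main result is the following.

\begin{theorem}\label{thm:main}
Assume that $K$ has a $p$-thin covering, and let $C$ be as above.
\begin{enumerate}
\item The content is universally solvable over $C$ and over all quotients $C/C_N$.
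\item Let $G$ be Connes-embeddable and let $w_1,\dots,w_k\in F_n\ast G$ have the given content. If the image of this system under some homomorphism $G\to C$ has no solution in $C$ itself, then the system is solvable over $G$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:manifolds}
Let $K$ be the $2$-skeleton of a cell decomposition, with one $0$-cell and one $3$-cell, of a closed aspherical $3$-manifold $M$. Then the content is universally solvable over the following groups:
\begin{enumerate}
\item a finite index subgroup, independent of $K$, of any finitely generated group of linear or polynomial automorphisms of $\mathbb C^m$;
\item all residually torsion-free nilpotent groups;
\item the finite groups $\ker(\GL_m(\Z/p^N)\to\GL_m(\Z/p))$ for odd $p$, and the unitriangular groups $\UT_m(\F_p)$ for $m\le p$.
\end{enumerate}
If $b_1(M)>0$, then no covering of $K$ has trivial second homology.
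\end{corollary}

Thus, for all these groups, Question~\ref{q:NT} has a positive answer and the condition of Theorem~\ref{thm:NT} is not necessary. Part (2) of Theorem~\ref{thm:main} solves many further systems over arbitrary Connes-embeddable groups; see Section~\ref{sec:applications}. We do not settle Question~\ref{q:NT} in full. In particular, our method says nothing about non-abelian finite simple groups.

The proof starts with successive approximation, as in Shmel'kin's treatment of equations over nilpotent groups \cite{Shm}, carried out in Lazard's setting of valued groups \cite{Laz}. Either the approximation converges, or it meets an obstruction in a graded Lie algebra. In the second case we impose the obstruction as a new relation. Its derivative then makes up for the rank that the cycle $\lambda$ takes away from the Jacobian, and a Hensel iteration produces a solution. The use of initial forms of relations, together with the absence of zero divisors in enveloping algebras, goes back to Labute \cite{Lab}.

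\section{Proof of the main result}

Let $J=(\partial w_i/\partial x_j)$ be the $k\times n$ matrix of Fox derivatives over $\Z S$, where the coefficients have derivative zero. We begin with a form of Theorem~\ref{thm:NT} in which the coefficients may permute the sheets of the covering. Theorem~\ref{thm:NT} is the case where $G$ acts trivially. The argument is adapted from \cite{NT} and \cite[Sections 4 and 5]{KM}.

\begin{lemma}\label{lem:covering}
Let $G$ be Connes-embeddable, and let $Z$ be a transitive right $S$-set such that the map $\Z[Z]^k\to\Z[Z]^n$, $z\mapsto zJ$, is injective. Then $G$ embeds into $S$.
\end{lemma}

\begin{proof}
Attach $n$ edges and $k$ faces to a classifying space $X$ of $G$ according to the system. This gives a complex $Y$ with $\pi_1(Y)=S$. Let $\bar Y$ be the covering associated to $Z$, and let $\bar X$ be the preimage of $X$. The map in the statement is the cellular differential of $(\bar Y,\bar X)$.

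Fix a component $X_0$ of $\bar X$. Its fundamental group $G_0$ is a point stabilizer in $G$. Collapse all other components of $\bar X$ to the base point of $X_0$. The resulting complex describes a possibly infinite nonsingular system over $G_0$, which is solvable by \cite[Lemma 2.1]{NT}. Hence $G_0$ embeds into $\pi_1(\bar Y)\le S$. Since $G_0$ contains the kernel of $G\to S$, this kernel is trivial.
\end{proof}

From now on we fix a $p$-thin covering with deck group $Q$. Until the proof of Theorem~\ref{thm:main}, the system has its coefficients in $C$. Put $\Bbbk=\oo/\pi$. Let $\gamma_j\in Q$ be the image of $x_j$, and let $\partial$ be the matrix of Fox derivatives of the content, read in $\Z Q$. We regard $\lambda$ as a row of length $k$ over $\Lambda=\Bbbk Q$. Conditions (T1) and (T2) say that
\begin{equation}\label{eq:exact}
\Lambda\xrightarrow{\ \cdot\lambda\ }\Lambda^k\xrightarrow{\ \cdot\partial\ }\Lambda^n
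\qquad\text{and}\qquad
\Lambda^n\xrightarrow{\ \partial\cdot\ }\Lambda^k\xrightarrow{\ \lambda\cdot\ }\Lambda
\end{equation}
are exact sequences of rows and of columns, respectively. Condition (T3) says that the last map is not surjective.

We first build a group in which the approximation takes place. Choose an irrational number $\alpha$ with
\[1/(p-1)<\alpha<v(q).\]
Let $\OO\supset\oo$ be the valuation ring of a complete real-valued field containing an element $t$ with $v(t)=\alpha$; a completed rational function field will do. Its value group is dense in $\mathbb R$. A module is called \emph{topologically free} if it is the $p$-adic completion of a free module.

The logarithm identifies $C$ with the Lie algebra $\fg=qR$, which is topologically free over $\oo$. The $\OO$-Lie algebra $\fh=t^{-1}\OO\otimes_\oo\fg$ satisfies $[\fh,\fh]\subset(q/t)\fh$. Take copies $\fh_\gamma$ for $\gamma\in Q$, and let $\BB$ be the $p$-adic completion of the enveloping algebra of their free product. The group $Q$ acts on $\BB$ by permuting the copies. By the Poincar\'e--Birkhoff--Witt theorem over the rings $\OO/p^N$, the module $\BB$ is topologically free. Each $X\in\fg$ defines elements $X_\gamma\in t\BB$.

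Let $\bar\fg=\fg/\pi\fg$, an abelian Lie algebra over $\Bbbk$. Let $\bar\ff=\bigoplus_{\ell\geq1}\bar\ff^\ell$ be the free product of copies $\bar\fg_\gamma$, graded by placing these in degree one. Its enveloping algebra $B=\bigoplus_{\ell\geq0}B^\ell$ is a free product of polynomial algebras. If $\varpi\in\OO$ is a non-unit dividing $\pi$ and $q/t$, then
\[\BB/\varpi\BB=B\otimes_\Bbbk\OO/\varpi,\qquad t^{-1}X_\gamma\mapsto\bar X_\gamma .\]

Let $\ff^\ell\subset t^\ell\BB$ be the $\oo$-span of the Lie monomials of degree $\ell$ in the elements $X_\gamma$, and put $\ff^0=0$. Reducing $t^{-\ell}f$ defines a $Q$-equivariant surjection $\ff^\ell\to\bar\ff^\ell$, $f\mapsto\bar f$. We have
\begin{equation}\label{eq:kernel}
\bar f=0\quad\Longrightarrow\quad f\in\pi\ff^\ell+q\ff^{\ell-1}.
\end{equation}
Indeed, a Lie polynomial that vanishes in $\bar\ff$ is a combination of multiples of $\pi$ and of monomials containing a bracket $[X_\gamma,X'_\gamma]$, and $[X,X']\in q\fg$.

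Call a pair $(r,\ell)$ of integers \emph{admissible} if $\ell\geq1$ and $rv(\pi)\geq-(\ell-1)/(p-1)$. Its \emph{weight} is
\[v(\pi^rt^\ell)\geq\alpha+(\ell-1)\Big(\alpha-\frac1{p-1}\Big).\]
There are only finitely many admissible pairs of bounded weight. As $\alpha$ is irrational, different pairs have different weights. Let $\LL\subset t\BB$ be the set of all sums $\sum\pi^rf_{r,\ell}$, taken over the admissible pairs, with $f_{r,\ell}\in\ff^\ell$. Define $\LL_{\geq\beta}$ and $\LL_{>\beta}$ by restricting the weights.

The exponential is an isometric bijection $t\BB\to1+t\BB$, and products are given by the Campbell--Hausdorff series. The part of degree $e$ of this series is a combination of Lie monomials whose coefficients have valuation at least $-(e-1)/(p-1)$; see \cite[Ch.~II, \S8]{Bou}. Substituting admissible terms therefore yields admissible terms. For $e\geq2$ their weight exceeds that of each substituted term. It follows that $\exp\LL$ is a group, with normal subgroups $\exp\LL_{\geq\beta}$ and $\exp\LL_{>\beta}$. Their quotient is central in $\exp\LL/\exp\LL_{>\beta}$, and as a $Q$-module it equals $\LL_{\geq\beta}/\LL_{>\beta}$.

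We embed $C$ into $\exp\LL\rtimes Q$ by $\exp X\mapsto\exp X_1$.

\begin{lemma}\label{lem:approximation}
Suppose that the system has no solution in $C$. Then there are elements $y_j\in(\exp\LL)\gamma_j$, an admissible pair $(r,\ell)$ of weight $\beta$, and a column $f\in(\ff^\ell)^k$ such that
\begin{equation}\label{eq:approx}
\log w_i(y)\in\pi^rf_i+\LL_{>\beta}\qquad(1\le i\le k)
\end{equation}
and such that $\omega:=\lambda\cdot\bar f\in\bar\ff^\ell$ is non-zero.
\end{lemma}

\begin{proof}
We run through the admissible pairs in order of increasing weight. For the first pair, \eqref{eq:approx} holds with $y_j=\gamma_j$ and a suitable $f$, because the content vanishes in $Q$.

Suppose that \eqref{eq:approx} holds for $(r,\ell)$ and that $\lambda\cdot\bar f=0$. The space $\bar\ff^\ell$ is graded by the multisets of $\ell$ elements of $Q$. The torsion-free group $Q$ permutes these freely, so $\bar\ff^\ell$ is a free $\Lambda$-module. By \eqref{eq:exact} there is $h\in(\ff^\ell)^n$ with $\partial\cdot\bar h=-\bar f$. Replace $y_j$ by $\exp(\pi^rh_j)y_j$. Modulo $\LL_{>\beta}$, this changes $\log w(y)$ to $\pi^r(f+\partial\cdot h)$. By \eqref{eq:kernel}, the entries of this column lie in $\pi^{r+1}\ff^\ell+\pi^rq\,\ff^{\ell-1}$, which is contained in $\LL_{>\beta}$ since $v(q)>\alpha>1/(p-1)$. So we can pass to the next pair.

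Assume that this never stops. Map every $\fh_\gamma$ identically to $\fh\subset\OO\otimes_\oo R$. This extends to a $Q$-invariant homomorphism from $\BB$ to the completion of $\OO\otimes_\oo R$, which contains $R$ as a closed subring. For admissible pairs it sends $\pi^r\ff^\ell$ into $\pi^rq^\ell R\subset qR$. We obtain a retraction $\exp\LL\rtimes Q\to C$ that kills $Q$. The images of the successive tuples $y$ converge to a solution in $C$, contrary to the assumption.
\end{proof}

For the next three lemmas we fix data as in Lemma~\ref{lem:approximation}. Let $\fn$ be the quotient of $\bar\ff$ by the ideal generated by the $Q$-orbit of $\omega$, and let
\[A=\mathrm U(\fn)\rtimes Q\]
be the skew group ring of its enveloping algebra. This is a cocommutative Hopf algebra. It has no zero divisors, since $\mathrm U(\fn)$ has none and $Q$ is left-orderable.

Sorting reduced words by their last syllable decomposes the augmentation ideal of $B$ as $\bigoplus_\gamma B\bar\fg_\gamma$. We define a left $B$-linear map
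\[d\colon\bigoplus_\gamma B\bar\fg_\gamma\to A,\qquad d(b)=b\gamma\quad\text{for }b\in B\bar\fg_\gamma .\]
It satisfies $d(\gamma\cdot b)=\gamma\,d(b)$ for $\gamma\in Q$. In particular, the column $d\bar f\in A^k$ satisfies $\lambda\,d\bar f=d\omega$. The next lemma is the key point: this column restores the missing rank.

\begin{lemma}\label{lem:rank}
The map $\bar\fg_1\to\fn$ is injective, and so is the map
\[A^k\to A^n\oplus A,\qquad z\mapsto(z\partial,\ z\,d\bar f).\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq:onesite}
(\Lambda\cdot\omega)\cap B\bar\fg_\gamma=0\qquad\text{for all }\gamma\in Q.
\end{equation}
By equivariance we may take $\gamma=1$. Suppose that $\mu\cdot\omega=b\neq0$ with $\mu\in\Lambda$ and $b\in B^{\ell-1}\bar\fg_1$. As a $\Lambda$-module, $B^\ell=\Lambda\otimes_\Bbbk B^{\ell-1}\bar\fg_1$. So there is a $\Lambda$-linear map $B^\ell\to\Lambda$ sending $b$ to $1$. If $\zeta\in\Lambda^k$ denotes the image of $\bar f$, then $\mu\lambda\zeta=1$. As $\Lambda$ has no zero divisors, we also have $\lambda\zeta\mu=1$. This contradicts (T3) and proves the claim.

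The algebra $\mathrm U(\fn)$ agrees with $B$ in degrees below $\ell$, and in degree $\ell$ it is $B^\ell/\Lambda\cdot\omega$. Hence \eqref{eq:onesite} shows that $\bar\fg_1$ embeds into $\fn$. It also shows that the non-zero components $\omega_\gamma\in B\bar\fg_\gamma$ of $\omega$ survive in $\mathrm U(\fn)$. Thus $d\omega=\sum_\gamma\omega_\gamma\gamma\neq0$.

Finally, let $z\partial=0$ and $z\,d\bar f=0$. Since $A$ is free as a right $\Lambda$-module, \eqref{eq:exact} gives $z=a\lambda$ for some $a\in A$. Then $a\,d\omega=0$, and therefore $a=0$.
\end{proof}

We now lift the regular representation of $A$ to a solution. Put $\tau=\pi^rt^\ell$. Choose $\varpi\in\OO$ of positive valuation so small that $\varpi$ divides $\pi$, $t$ and $q/t$, and that
\begin{equation}\label{eq:start}
w_i(y)\equiv1+\tau\,(t^{-\ell}f_i)\pmod{\tau\varpi\BB}.
\end{equation}
This is possible by \eqref{eq:approx}, because the set of weights is discrete.

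A \emph{model} is a topologically free $\OO$-module $P$ with an action of $\fh$ and an action of $Q$, together with an isomorphism
\[P/\varpi P\cong P_0\otimes_\Bbbk\OO/\varpi\]
that respects both actions, where $P_0$ is a non-zero free $A$-module. On the right, $\fh$ acts through $\bar\fg_1$. No relation between the two actions on $P$ itself is required.

Models exist. Indeed, by Lemma~\ref{lem:rank} and the Poincar\'e--Birkhoff--Witt theorem, $P_0=A$ is free over $\mathrm U(\bar\fg_1)$. Let $P$ be the completion of the free $\mathrm U(\fh)$-module on the same basis. Next, choose a $\Bbbk$-basis of $A$ that is permuted by left multiplication with $Q$. Lift it to a topological basis of $P$, and let $Q$ permute the lifts.

Let $P$ be any model and put $E=\End_\OO(P)$, a torsion-free complete algebra. For $u\in1+\varpi E$, conjugate the action of $\fh$ by $u$ and leave the action of $Q$ unchanged. This defines a homomorphism $\rho_u\colon\BB\rtimes Q\to E$. Given also $\theta\in E^n$, substitute
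\begin{equation}\label{eq:ansatz}
g\mapsto\rho_u(g)\quad(g\in C),\qquad x_j\mapsto(1+\tau\theta_j)\,\rho_u(y_j).
\end{equation}
By \eqref{eq:start}, the value of $w_i$ has the form $1+\tau\Psi_i(u,\theta)$ with $\Psi_i(u,\theta)\in E$.

\begin{lemma}\label{lem:hensel}
In every model there is a pair $(u,\theta)$ with $\Psi(u,\theta)=0$.
\end{lemma}

\begin{proof}
Consider $V=E/\varpi E=\Hom_\Bbbk(P_0,P/\varpi P)$ as an $A$-module, with $\fn$ acting by commutators and $Q$ by conjugation. For every $A$-module $W$ we have
\[\Hom_A(W,V)=\Hom_A(W\otimes_\Bbbk P_0,\,P/\varpi P).\]
Over the Hopf algebra $A$, the tensor product of any module with a free module is free. So tensoring with $P_0$ turns short exact sequences into split ones, and $V$ is an injective $A$-module. We apply $\Hom_A(-,V)$ to the first sequence in \eqref{eq:exact}, extended to $A$, and to the map in Lemma~\ref{lem:rank}. This gives
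\begin{equation}\label{eq:onto}
\{b\in V^k:\lambda\cdot b=0\}=\partial\cdot V^n,
\qquad
V^k=\partial\cdot V^n+d\bar f\cdot V .
\end{equation}

Modulo $t$, the coefficients are congruent to $1$ and $y_j$ is congruent to $\gamma_j$. Moreover, $\varpi$ divides $t$ and $t$ divides $\tau$. Expanding the word $w_i$ and using \eqref{eq:start}, we obtain
\begin{equation}\label{eq:expansion}
\Psi_i(u,\theta)=\rho_u(t^{-\ell}f_i)+(\partial\cdot\theta)_i+\varpi\,T_i(u,\theta).
\end{equation}
Here $T_i$ is a convergent sum of products of the $\theta_j$ and of images under $\rho_u$ of fixed elements of $\BB\rtimes Q$. In particular, $T_i$ preserves congruences modulo powers of $\varpi$.

Let $s\geq1$ and $\kappa\in E$, and replace $u$ by $(1+\varpi^s\kappa)u$. Modulo $\varpi^{s+1}$, the operator $\rho_u(t^{-1}X_\gamma)$ changes by $\varpi^s$ times
\[[\gamma\kappa\gamma^{-1},\bar X_\gamma]=-d(\bar X_\gamma)\cdot\kappa\in V.\]
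We have $d[b,b']=b\,db'-b'\,db$ for $b,b'\in\bar\ff$. By induction on Lie monomials, $\rho_u(t^{-\ell}f_i)$ therefore changes by $-\varpi^s\,d\bar f_i\cdot\kappa$. Together with \eqref{eq:expansion} this shows that, for all $\eta\in E^n$,
\begin{equation}\label{eq:step}
\Psi\big((1+\varpi^s\kappa)u,\,\theta+\varpi^s\eta\big)\equiv\Psi(u,\theta)+\varpi^s(\partial\cdot\eta-d\bar f\cdot\kappa)\pmod{\varpi^{s+1}}.
\end{equation}

The element $\omega$ acts as zero on $P_0$. So the image of the column $\rho_1(t^{-\ell}f)$ in $V^k$ is annihilated by $\lambda$. By \eqref{eq:expansion} and the first part of \eqref{eq:onto}, there is $\theta$ with $\Psi(1,\theta)\equiv0$ modulo $\varpi$. By \eqref{eq:step} and the second part of \eqref{eq:onto}, every zero of $\Psi$ modulo $\varpi^s$ is congruent modulo $\varpi^s$ to a zero modulo $\varpi^{s+1}$. The resulting sequence converges to a zero of $\Psi$.
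\end{proof}

A zero of $\Psi$ gives an action of $S$ on $P$ by \eqref{eq:ansatz}, and hence an action on $E$ by conjugation. Let $\bar S$ be the image of $S$ in $\operatorname{Aut}(E)$.

\begin{lemma}\label{lem:jacobian}
The map $\Z[\bar S]^k\to\Z[\bar S]^n$, $z\mapsto zJ$, is injective.
\end{lemma}

\begin{proof}
We first show that, for any zero of $\Psi$ in any model,
\begin{equation}\label{eq:image}
\tau E^k\subset J\cdot E^n .
\end{equation}
Fix $s$ such that $\tau\varpi$ divides $\varpi^s$. Given $b\in E^k$, use \eqref{eq:onto} to choose $\kappa,\eta$ with $\partial\cdot\eta-d\bar f\cdot\kappa\equiv b$ modulo $\varpi$. At the pair $((1+\varpi^s\kappa)u,\theta+\varpi^s\eta)$, the value of $w_i$ is $1+\tau\varpi^sb_i$ modulo $\tau\varpi^{s+1}$, by \eqref{eq:step}. Now conjugate the whole substitution by $(1+\varpi^s\kappa)^{-1}$. This preserves the congruence and restores the original values of the coefficients. The variable $x_j$ then takes its original value multiplied on the left by $1+\varpi^s\zeta_j$, for some $\zeta_j\in E$. By Fox calculus, the value of $w_i$ is also $1+\varpi^s(J\cdot\zeta)_i$ modulo $\varpi^{2s}$. Hence $J\cdot\zeta\equiv\tau b$ modulo $\tau\varpi$. Iterating and using completeness, we obtain \eqref{eq:image}.

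The completed tensor powers $P^{\hat\otimes e}$, $e\geq1$, are again models. Since $\LL$ acts on them by the Leibniz rule, $\exp\LL\rtimes Q$ acts diagonally. So the diagonal action of $S$ on $P^{\hat\otimes e}$ is also of the form \eqref{eq:ansatz}, with $u^{\otimes e}$ and $(1+\tau\theta_j)^{\otimes e}$ in place of $u$ and $1+\tau\theta_j$. Thus \eqref{eq:image} holds for $\End(P^{\hat\otimes e})$. The action of $S$ on this algebra factors through $\bar S$, because the kernel of $S\to\bar S$ acts on $P$ by scalars.

Let $zJ=0$, and let $\sum c_\nu\sigma_\nu$ be an entry of $z$, with distinct $\sigma_\nu\in\bar S$. By \eqref{eq:image}, this entry annihilates $\End(P^{\hat\otimes e})$ for all $e\geq1$. A vector space over an infinite field is not a finite union of proper subspaces. So we can choose $D\in E$ such that the operators $D_\nu=\sigma_\nu\cdot D$ are distinct and non-zero. For the same reason, there is a finite linear combination $\phi$ of matrix coefficients such that the numbers $\phi(D_\nu)$ are distinct and non-zero. From $\sum c_\nu D_\nu^{\otimes e}=0$ we get $\sum c_\nu\phi(D_\nu)^e=0$ for all $e\geq1$. By Vandermonde's determinant all $c_\nu$ vanish.
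\end{proof}

The last step is the classical tensor power argument, as in \cite{Ste}. It remains to combine the lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(1) For a system over $C/C_N$, we first lift the coefficients to $C$. If there is a solution in $C$, we are done in both cases. Otherwise, Lemmas~\ref{lem:approximation} and~\ref{lem:hensel} give a solution in $E^\times$, where $C$ is mapped to $E^\times$ by $\rho_u$.

For $X\in\fg\setminus\pi\fg$, the operator $\rho_u(t^{-1}X_1)$ reduces to multiplication by $\bar X_1$ on $P_0$, which is non-zero by Lemma~\ref{lem:rank}. So this operator is not divisible by any non-unit of $\OO$. Since the exponential is an isometry, it follows that $\rho_u(g)\equiv1$ modulo $t\pi^N$ if and only if $g\in C_N$. Hence $C$ embeds into $E^\times$, and $C/C_N$ embeds into $(E/t\pi^NE)^\times$. Both groups contain a solution.

(2) Apply Lemmas~\ref{lem:approximation}--\ref{lem:jacobian} to the image of the system in $F_n\ast C$. The group $S$ of the original system maps to $\bar S$, compatibly with Fox derivatives. Lemma~\ref{lem:covering} now applies, with $Z$ the image of this map.
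\end{proof}

\begin{remark}\label{rem:allgroups}
Connes-embeddability is used only in Lemma~\ref{lem:covering}, to solve a nonsingular system over a subgroup of $G$. An infinite system is solvable as soon as its finite subsystems are. Therefore, granting the theorem of \cite{OAI} that finite nonsingular systems are solvable over all groups, Lemma~\ref{lem:covering} and Theorem~\ref{thm:main}(2) hold for every group $G$. Nothing else in this paper depends on that preprint.
\end{remark}

\section{Applications and open questions}\label{sec:applications}

The following contents have a $p$-thin covering for every prime $p$.

\begin{enumerate}
\item Let $M$ and $K$ be as in Corollary~\ref{cor:manifolds}, with $b_1(M)>0$. Then $\pi_1(M)$ is left-orderable by \cite[Theorem 1.1]{BRW}. Poincar\'e duality in the contractible manifold $\tilde M$ gives $H^2_c(\tilde M;\F_p)=0$ and $H^3_c(\tilde M;\F_p)=\F_p$. So the universal covering of $K$ is $p$-thin. The $3$-torus gives the content of Question~\ref{q:NT}.

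\item Take any three words in $a,b,c$ that agree with $[a,b],[b,c],[c,a]$ modulo the second derived subgroup of $F_3$. The maximal abelian covering has the same equivariant chain complex as for the $3$-torus, so it is $p$-thin.

\item Let $\Delta$ be a torsion-free one-ended one-relator group, and take the standard presentation of $\Gamma=\Delta\times\Z$. This group is locally indicable \cite{Bro}, hence left-orderable. One $3$-cell makes $K$ aspherical, and $H^{i+1}(\Gamma;\F_p\Gamma)\cong H^i(\Delta;\F_p\Delta)$. The right-hand side vanishes for $i=0,1$. It cannot vanish for $i=2$ as well, since the finite free resolution of $\F_p$ over $\F_p\Delta$ would then be contractible.
\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:manifolds}]
We have $\chi(K)=1$, so $b_2(K)=b_1(M)$. If this number is zero, Theorem~\ref{thm:NT} applies, because the groups produced below are residually nilpotent and hence Connes-embeddable.

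Assume that $b_1(M)>0$. Then $H_2(K)\neq0$. A non-trivial connected covering of $M$ has at least two $3$-cells, so the boundary of any one of them is a non-zero cycle in the corresponding covering of $K$. This proves the last assertion.

Solvability passes to subgroups, and it is a residual property of the coefficient group. By forming an amalgamated product, one sees that it only depends on the subgroup generated by the coefficients. In view of Theorem~\ref{thm:main}(1), it suffices to find the following embeddings.

(1) By Cassels' theorem \cite{Cas}, every finitely generated subring of $\mathbb C$ embeds into $\Z_p$ for some odd $p$. So we may assume that the group consists of polynomial automorphisms defined over $\Z_p$. Pass to the finite index subgroup that acts trivially on $(\Z/p^2)^m$. For $g$ in this subgroup, the polynomial map $x\mapsto p^{-1}g(px)$ is coefficientwise congruent to the identity modulo $p$. This standard rescaling embeds the subgroup into $1+pR$, where $R$ is the algebra of $\Z_p$-linear endomorphisms of the $p$-adic completion of the polynomial ring.

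(2) Every finitely generated torsion-free nilpotent group embeds into some $\UT_m(\Z)$; see \cite[Ch.~5]{Seg}. The map $(a_{ij})\mapsto(q^{j-i}a_{ij})$ embeds $\UT_m(\Z)$ into $1+qM_m(\oo)$.

(3) The first family consists of congruence quotients of $1+pM_m(\Z_p)$. For $m\le p$ we can choose $\oo$ and $q$ with $v(q)>1/(p-1)$ and $(m-2)v(q)<1$. Reducing the embedding from (2) modulo $pq$, we get an image isomorphic to $\UT_m(\F_p)$.
\end{proof}

The hypothesis in the second part of Theorem~\ref{thm:main} can often be checked by inspection.

\begin{example}
Let $w_1,w_2,w_3$ have content $[a,b],[b,c],[c,a]$, and let $G$ be the group generated by the coefficients. Assume that $G$ is Connes-embeddable, or use Remark~\ref{rem:allgroups}. Put $g_i=w_i(1,1,1)$.

Suppose that $\varphi(g_i)\notin1+q^2R$ for some $i$ and some homomorphism $\varphi\colon G\to C$. Since $C/(1+q^2R)$ is abelian, the image of the system has no solution in $C$. Hence the system is solvable over $G$.

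Taking $C=1+3\Z_3$, we see that it is enough for one $g_i$ to have infinite order in the abelianization of $G$. For instance,
\[[a,b]=h_1,\qquad[b,c]=h_2,\qquad[c,a]=h_3\]
is solvable whenever $G=\langle h_1,h_2,h_3\rangle$ maps onto $\Z$.
\end{example}

Condition (T3) cannot be dropped, as the equation $g=1$ without variables shows. The restriction to a single cycle $\lambda$ cannot be dropped either. The following example is modelled on one of Gersten \cite{Ger}.

\begin{example}
Let $g,h\in G$ and consider the system
\begin{gather*}
[a,b]=[a',b']=g,\qquad[a,b']=[a',b]=1,\\
[c,a]=[c,b]=1,\qquad[ch,a']=[ch,b']=1.
\end{gather*}
In any solution, both $c$ and $ch$ commute with $g$. So the system is not solvable unless $[g,h]=1$. Its content is the standard presentation of the left-orderable group $\Gamma=F_2\times F_2\times\Z$, for which $H^2(\Gamma;\F_p\Gamma)=0$ and $H^3(\Gamma;\F_p\Gamma)\neq0$. But four $3$-cells are needed to make $K$ aspherical.
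\end{example}

The bound $v(q)>1/(p-1)$ ensures that the obstruction $\omega$ is an ordinary Lie element, so that $A$ has no zero divisors. Beyond this bound one meets restricted Lie algebras, and the proof of Lemma~\ref{lem:rank} no longer applies. The next case of Question~\ref{q:NT} is therefore the following.

\begin{question}
Is the content $[a,b],[b,c],[c,a]$ universally solvable over every finite $p$-group?
\end{question}

We also do not know whether the covering condition becomes necessary once all coefficient groups are admitted.

\begin{question}
Is there a content that is universally solvable over all groups, although every covering of $K$ has non-trivial second homology?
\end{question}

\end{document}
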